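\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bo}{b\mathrm{o}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\MSpin}{M\mathrm{Spin}}
\newcommand{\BSpin}{B\mathrm{Spin}}
\newcommand{\MString}{M\mathrm{String}}
\newcommand{\sm}{\wedge}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\TExt}{\widehat{\mathrm{Ext}}{}}

\begin{document}

\title{On splitting $\bo \sm \tmf$ by cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
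S. Bailey, following M. Mahowald's treatment of $\bo\sm\bo$, gave a splitting of the $\bo$-module $\bo\sm\tmf$ in terms of integral Brown-Gitler spectra. We give a short proof in which the equivalence is written down in one step. The Steenrod operations $\chi\Sq^{8i}$ lift to maps $\tmf\to\Sigma^{8i}\bo$, and these identify $\bo\sm\tmf$ with a wedge of summands of the spectra $\Sigma^{8i}\bo\sm\bo$.
\end{abstract}

\section{Introduction}

Throughout, spectra are $2$-complete, and homology and cohomology are taken mod $2$. We write $\SA$ for the Steenrod algebra, $\chi$ for its conjugation, and $\SA(n)$ for the subalgebra on $\Sq^1,\dots,\Sq^{2^n}$. The spectra $H\ZZ$, $\bo$ and $\tmf$ are connective and of finite type, with
\[
H^*H\ZZ=\SA/\!/\SA(0),\qquad H^*\bo=\SA/\!/\SA(1),\qquad H^*\tmf=\SA/\!/\SA(2);
\]
see \cite{Mat} for the last of these. In each case $1$ denotes the generator.

Let $B_j$, $j\geq 0$, be the integral Brown-Gitler spectra \cite{GJM}, and put $K_j=\Sigma^{4j}B_j$. Mahowald \cite{Mah} split $\bo\sm\bo$ as $\bigvee_j \bo\sm K_j$. The corresponding statement for $\tmf$ involves the spectrum $\Omega=\bigvee_{0\le j\le i}\Sigma^{8i+4j}B_j$, and is the main theorem of Bailey \cite{Bai}.

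\begin{theorem}\label{t:main}
The spectra $\bo\sm\Omega$ and $\bo\sm\tmf$ are equivalent as $\bo$-modules.
\end{theorem}

Bailey's argument is modeled on those of Mahowald and of Davis \cite{Dav}. It builds a map out of $\bo\sm\Omega$ by induction, using pairings of the $B_j$, a special cofiber sequence at each power of $2$, and a divisibility statement in a quadratic construction (on which see Remark~\ref{r:square}). A complex analogue of the theorem is due to Klippenstein; see the account in \cite{Tat}.

We map in the other direction, as Milgram \cite{Mil} did for $\bo\sm\bo$. We construct operations $\theta_i:\tmf\to\Sigma^{8i}\bo$ with $\theta_i^*1=\chi\Sq^{8i}$. The $i^{\text{th}}$ component of the equivalence is then
\begin{equation}\label{e:map}
\bo\sm\tmf\xrightarrow{\ 1\sm\theta_i\ }\Sigma^{8i}\bo\sm\bo\xrightarrow{\ \text{projection}\ }\bigvee_{j\le i}\Sigma^{8i}\bo\sm K_j .
\end{equation}
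The resulting map is triangular on the monomial basis of homology. We need no induction over summands, no pairings or extended powers, and no calculation of $\bo_*\tmf$. The operations come from the transfer of a projective bundle, together with two standard facts: $\bo$ is a summand of $\MSpin$, and $\tmf$ is string oriented.

Section 2 contains the triangularity calculation and a vanishing lemma based on the work of Adams and Priddy. In Section 3 we reprove Mahowald's splitting from this lemma and deduce Theorem~\ref{t:main} from the existence of the $\theta_i$. Section 4 constructs the $\theta_i$.

\section{The algebraic splitting}

Let $\zeta_n\in\SA_*$ be the conjugates of Milnor's generators, with $\zeta_0=1$. The coproduct is $\psi(\zeta_n)=\sum_k\zeta_k\otimes\zeta_{n-k}^{2^k}$, and
\begin{gather*}
H_*H\ZZ=\FF_2[\zeta_1^2,\zeta_2,\dots],\qquad H_*\bo=\FF_2[\zeta_1^4,\zeta_2^2,\zeta_3,\dots],\\
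H_*\tmf=\FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots].
\end{gather*}
Give $\zeta_n$ weight $2^{n-1}$ for $n\ge1$, and let weights add under multiplication. All we use about $B_j$ is that it is a finite spectrum whose homology is the subcomodule of $H_*H\ZZ$ spanned by the monomials of weight at most $2j$ \cite{GJM}.

Let $N_j\subset H_*\bo$ be spanned by the monomials of weight $4j$, and let $V$ be the ring endomorphism of $\SA_*$ with $V\zeta_n=\zeta_{n-1}$ for $n\geq 1$. We first recall a standard decomposition \cite{Mah}, \cite[\S2]{BOSS}.

\begin{lemma}\label{l:weight}
Over $\SA(1)$ we have $H_*\bo=\bigoplus_j N_j$, and $V$ induces $N_j\cong H_*K_j$.
\end{lemma}

\begin{proof}
The coaction of $\SA(1)_*=\SA_*/(\zeta_1^4,\zeta_2^2,\zeta_3,\dots)$ is given by
\begin{gather*}
\zeta_1^4\mapsto 1\otimes\zeta_1^4,\qquad
\zeta_2^2\mapsto1\otimes\zeta_2^2+\zeta_1^2\otimes\zeta_1^4,\\
\zeta_n\mapsto1\otimes\zeta_n+\zeta_1\otimes\zeta_{n-1}^2+\zeta_2\otimes\zeta_{n-2}^4\qquad(n\ge3).
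\end{gather*}
It preserves weight and commutes with $V$. The map $V$ lowers the degree of a monomial by its weight. It forgets only the exponent of $\zeta_1$, which can be recovered from that weight. So it matches the monomials of $N_j$ with those of $H_*B_j$.
\end{proof}

Let $z$ have degree $1$. Define $\Theta:\SA_*\to\SA_*[z]$ by taking the coefficient of $z^k$ to be the dual of right multiplication by $\chi\Sq^k$. Since $\chi\Sq^k$ is dual to $\zeta_1^k$ in the monomial basis, the coproduct formula shows that $\Theta$ is the ring homomorphism with
\begin{equation}\label{e:Theta}
\Theta(\zeta_n)=\zeta_n+\zeta_{n-1}z^{2^{n-1}}\qquad(n\geq 1).
\end{equation}
In particular,
\begin{equation}\label{e:image}
\Theta(H_*\tmf)\subset (H_*\bo)[z^8],\qquad \Theta(H_*\bo)\subset (H_*H\ZZ)[z^4].
\end{equation}
Let $p$ be the projection of $(H_*\bo)[z^8]=\bigoplus_{i,j}N_jz^{8i}$ onto $\bigoplus_{j\le i}N_jz^{8i}\cong H_*\Omega$.

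\begin{proposition}\label{p:triangular}
The composite $p\Theta:H_*\tmf\to H_*\Omega$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $y=\zeta_1^{8a}\zeta_2^{4b}\zeta_3^{2c}\cdots$ be a monomial of weight $8i$. Then $Vy$ has weight $4i-4a$, so $y\mapsto (Vy)z^{8i}$ is a bijection between the monomial bases of the source and the target. By (\ref{e:Theta}), $p\Theta(y)$ is $(Vy)z^{8i}$ plus terms with lower powers of $z$.
\end{proof}

We turn to the vanishing lemma. Let $I\subset\SA(1)$ be the augmentation ideal and let $J=\Sigma^{-2}\SA(1)/\SA(1)\Sq^3$. Write $D$ for the linear dual. Powers of modules are tensor powers, with $I^{-1}=DI$. The word \emph{stable} means modulo maps that factor through a free module.

\begin{theorem}[Adams, Priddy {\cite[\S3]{AP}}]\label{t:AP}
Let $M$ be a finite $\SA(1)$-module whose homology groups with respect to the Milnor primitives $Q_0$ and $Q_1$ are one-dimensional, in degrees $a$ and $a+2n$ respectively. Then $M$ is stably isomorphic to $\Sigma^{a-n}I^n\otimes J^c$ with $c=0$ or $1$.
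\end{theorem}

For $s\in\ZZ$, let $\TExt^{s,t}(M)$ be the group of stable maps $I^s\otimes M\to\Sigma^t\FF_2$. It equals $\Ext^{s,t}_{\SA(1)}(M,\FF_2)$ for $s>0$, and is a quotient of that group for $s=0$. If $M$ is as in the theorem, with $4\mid a$, and if $t-s\equiv3 \pmod 4$, then
\begin{equation}\label{e:vanish}
\TExt^{s,t}(M)=0\qquad\text{whenever } s+n\ge0 \text{ or } t-s>a.
\end{equation}
Indeed, the theorem reduces this to the case $M=J^c$, where $a=n=0$. For $s\ge0$, the $\Ext$ groups of $\FF_2$ and $J$ are the familiar Adams charts of $\bo$ and $\Sigma^{-4}\bo\langle2\rangle$, which are empty in stems congruent to $3$ mod $4$. For $s<0$, the module $I^s\otimes J^c$ is zero above degree $s+2$, while $t\ge s+3$.

\begin{lemma}\label{l:ext}
\textup{(i)} $\Ext^{s,s-1}_{\SA(1)}(H^*\bo,H^*K_j)=0$ for all $s>0$ and $j\geq 0$.

\textup{(ii)} For $b>0$, a class in $H^{8b}\bo$ killed by $\Sq^1$ and $\Sq^2$ lies in the image of $\Sq^2\Sq^2\Sq^2$.
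\end{lemma}

\begin{proof}
On $H_*\bo$, the derivations $Q_0$ and $Q_1$ kill $\zeta_1^4$ and $\zeta_2^2$, and for $n\ge3$ they send $\zeta_n$ to $\zeta_{n-1}^2$ and $\zeta_{n-2}^4$ respectively. Their homologies are therefore $\FF_2[\zeta_1^4]$ and the exterior algebra on $\zeta_2^2,\zeta_3^2,\dots$. Each has one class of weight $4k$. Hence Theorem~\ref{t:AP} applies to $H^*K_k$ with $a=4k$ and $n=n_k:=2k-\alpha(k)$, where $\alpha(k)$ is the sum of the binary digits of $k$. The sequence $n_k$ is strictly increasing.

(i) The summand $H^*K_k$ of $H^*\bo$ contributes $\TExt^{s,s-1}(H^*K_k\otimes DH^*K_j)$. Here $a=4(k-j)$ and $n=n_k-n_j$. If $k\ge j$ then $s+n\geq 0$, and if $k<j$ then $-1>a$. So (\ref{e:vanish}) applies.

(ii) It suffices to treat each summand $M=H^*K_k$ with $k\ge1$. The element $\Sq^2\Sq^2\Sq^2$ is the top class of $\SA(1)$, in degree $6$. By Tate duality, the $\SA(1)$-invariants of $M$ in degree $8b$, modulo the image of this class, are dual to $\TExt^{-1,8b-6}(M)$. This group vanishes by (\ref{e:vanish}), since $n_k\ge1$.
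\end{proof}

\section{The topological splitting}

Let $X$ and $Y$ be bounded below and of finite type. A $\bo$-module map $f:\bo\sm X\to\bo\sm Y$ induces $\bar f:H_*X\to H_*Y$ by base change along $\bo\to H\FF_2$. This construction respects composition and takes $1\sm g$ to $g_*$. If $\bar f$ is an isomorphism then $f$ is an equivalence, by Nakayama's lemma applied to the lowest homotopy group of the cofiber.

The following observation lets us work with finite spectra.

\begin{lemma}\label{l:compact}
An $\SA$-module map $H^*Y\to H^*X$ is induced by a map $X\to Y$ provided that its restriction to each skeleton $X^{(n)}$ is induced by a map $X^{(n)}\to Y$.
\end{lemma}

\begin{proof}
The realizations on $X^{(n)}$ form a nonempty closed subset of the compact group $[X^{(n)},Y]$. The inverse limit of these subsets is nonempty, and $[X,Y]\to\lim_n[X^{(n)},Y]$ is onto.
\end{proof}

Part (i) of the next proposition is Mahowald's splitting. The argument is the real counterpart of Adams's treatment of $bu\sm bu$ \cite[Part III]{Ada}.

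\begin{proposition}\label{p:bobo}
\textup{(i)} There is a $\bo$-module equivalence $f:\bo\sm\bigvee_jK_j\to\bo\sm\bo$ for which $\bar f$ is the isomorphism of Lemma~\ref{l:weight}.

\textup{(ii)} If $g\in H^{8b}\bo$ is killed by $\Sq^1$ and $\Sq^2$, then $g=\gamma^*1$ for some $\gamma:\bo\to\Sigma^{8b}\bo$.
\end{proposition}

\begin{proof}
(i) The Adams spectral sequence for $[K_j,\bo\sm\bo]_*$ has $E_2=\Ext_{\SA(1)}(H^*\bo,H^*K_j)$. By Lemma~\ref{l:ext}(i), the dual of the inclusion $H_*K_j\cong N_j\subset H_*\bo$ is a permanent cycle. Choose a map representing it for each $j$, and extend $\bo$-linearly.

(ii) The case $b=0$ is trivial. For $b>0$, Lemma~\ref{l:ext}(ii) gives $g=\Sq^2\Sq^2\Sq^2y$ with $y:\bo\to\Sigma^{8b-6}H\FF_2$. So it suffices to realize $1\mapsto\Sq^2\Sq^2\Sq^2$ by a map $H\FF_2\to\Sigma^6\bo$. This can be done because $\SA$ is free, hence injective, over $\SA(1)$, so that the Adams $E_2$-term $\Ext_{\SA(1)}(\FF_2,\SA)$ lies on the zero line.
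\end{proof}

The proof of (i) works because the degrees of the $Q_0$- and $Q_1$-homology of $K_j$ increase together. This fails for the summands of $\Omega$: the two degrees are $48$ and $62$ for $\Sigma^{48}B_4$, but $56$ and $56$ for $\Sigma^{56}B_0$. The additional input needed for $\tmf$ is the following theorem, proved in Section 4.

\begin{theorem}\label{t:theta}
For each $i\ge0$ there is a map $\theta_i:\tmf\to\Sigma^{8i}\bo$ with $\theta_i^*1=\chi\Sq^{8i}$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{t:theta} implies Theorem~\ref{t:main}]
Define the projections in (\ref{e:map}) by Proposition~\ref{p:bobo}(i). The connectivity of the targets tends to infinity with $i$, so their product is their wedge $\bo\sm\Omega$. We obtain a $\bo$-module map $\Phi:\bo\sm\tmf\to\bo\sm\Omega$.

Since $\theta_i^*$ is right multiplication by $\chi\Sq^{8i}$, its dual is the coefficient of $z^{8i}$ in $\Theta$. Hence $\bar\Phi=p\Theta$. This is an isomorphism by Proposition~\ref{p:triangular}, so $\Phi$ is an equivalence.
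\end{proof}

\section{The $\bo$-cohomology of $\tmf$}

It remains to construct the classes $\theta_i\in\bo^{8i}\tmf$. We use the following two facts.

\begin{theorem}\label{t:orient}
\textup{(i) (Anderson, Brown, Peterson \cite{ABP})} There is a map $\rho:\bo\to\MSpin$ inducing an isomorphism on $H^0$.

\textup{(ii) (Ando, Hopkins, Rezk \cite{AHR})} There is a map $\MString\to\tmf$ inducing an isomorphism on $H^0$.
\end{theorem}

Let $L$ be the tautological line bundle on $\RP^\infty$ and let $x=w_1(L)$. Let $P_m$ be the Thom spectrum of $mL$, so that $H^*P_m=x^m\FF_2[x]$. For $m<0$ put $T_m=\Sigma\,\tmf\sm P_m$. We will map both $\tmf$ and the spectra $\Sigma^{8i}\bo$ into the tower $\cdots\to T_{m-1}\to T_m\to\cdots$, and then compare Adams spectral sequences.

The limit of this tower is the Tate spectrum of $\tmf$. Its splitting into suspensions of $\bo$ is the subject of Bailey and Ricka \cite{BR}, who follow Davis and Mahowald \cite{DM}. That splitting suggested Theorem~\ref{t:theta}, but we do not use it. Lemma~\ref{l:transfer} below is a real version of the ``sharp'' construction of Ando, French and Ganter \cite{AFG} (see also \cite{CL}). The idea of splitting spin oriented spectra by means of $\rho$ comes from Stolz \cite{Sto} and Kreck and Stolz \cite{KS}.

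Write $e_k=\Sigma(1\otimes x^{k-1})\in H^kT_m$ for $k>m$. The standard isomorphism $\SA/\!/\SA(2)\otimes M\cong\SA\otimes_{\SA(2)}M$ for $\SA$-modules $M$ gives
\[
\HH:=\operatorname*{colim}_{m\to-\infty}H^*T_m=\SA\otimes_{\SA(2)}F,
\]
where $F$ has basis $\{e_k\}_{k\in\ZZ}$ and $\Sq^ae_k=\binom{k-1}{a}e_{k+a}$ for $a<8$. The usual map $S^{-1}\to P_m$, which is nonzero on $x^{-1}$, gives a map
\[
\iota:\tmf\to T_m\qquad\text{with } \iota^*e_0=1 \text{ and } \iota^*e_k=0 \text{ for } k\ne0.
\]
Let $U\in H^0\MSpin$ be the Thom class, and let $\bar w=\sum\bar w_k$ be the inverse of the total Stiefel-Whitney class $w$. Put $u_k=\rho^*(\bar w_kU)\in H^k\bo$. Thus $u_0=1$, and $u_k=0$ for $k<0$.

\begin{lemma}\label{l:transfer}
For all $i\in\ZZ$ and $m<0$ there is a map $\sigma_i:\Sigma^{8i}\bo\to T_m$ with $\sigma_i^*e_k=u_{k-8i}$ for all $k>m$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite skeleton of $\BSpin$. Write the universal bundle on $Z$ as $W-n$, where $W$ has large rank $n\ge8i-m$, and put $\xi=W-n+8i$. The projective bundle $\pi:P(W)\to Z$ carries a tautological line bundle $L$, and its tangent bundle along the fibers is $\tau=W\otimes L-1$. The Pontryagin-Thom construction gives a map of Thom spectra
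\[
Z^{\xi}\to P(W)^{\xi-\tau},\qquad\text{where}\quad \xi-\tau=1+\xi\otimes(1-L)+(8i-n)L .
\]

The rank zero bundle $\xi\otimes(1-L)$ admits a string structure. Indeed, $(W-n)\otimes(1-L)$ is pulled back from the $4$-connected space $\BSpin\sm\RP^\infty$. Moreover $8(1-L)$ is twice a spin bundle on $\RP^\infty$, so its class $p_1/2\in H^4(\RP^\infty;\ZZ)=\ZZ/2$ is zero. We can therefore form the composite
\[
Z^\xi\to P(W)^{\xi-\tau}\to\Sigma\,\MString\sm P_{8i-n}\to T_m .
\]
In cohomology the first map is integration along the fibers. So $e_k$ pulls back to $\pi_!(x^{n-1+k-8i})U$, which equals $\bar w_{k-8i}U$ by the projective bundle formula.

Lemma~\ref{l:compact} now gives a map $\Sigma^{8i}\MSpin\to T_m$ with the same effect on each $e_k$. Compose it with $\Sigma^{8i}\rho$.
\end{proof}

The homomorphisms $\sigma_i^*$ and $\iota^*$ are compatible as $m$ varies, so they are defined on $\HH$. Let $F_r\subset F$ be the $\SA(2)$-submodule generated by the $e_k$ with $k<8r$, and put $\HH_r=\SA\otimes_{\SA(2)}F_r\subset\HH$. Then $\sigma_i^*$ kills $\HH_i$, and $\iota^*$ kills $\HH_0$. The next lemma is a form of a calculation of Lin, Davis, Mahowald and Adams \cite{LDMA}.

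\begin{lemma}\label{l:LDMA}
The homomorphisms $\sigma_i^*$ induce isomorphisms
\begin{align}
\HH/\HH_r&\longrightarrow\bigoplus_{i\ge r}\Sigma^{8i}H^*\bo, \label{e:iso1}\\
\bigoplus_{i\in\ZZ}\Ext_\SA^{s,t}(\Sigma^{8i}H^*\bo,M)&\longrightarrow\Ext_\SA^{s,t}(\HH,M) \label{e:iso2}
\end{align}
for every $r\in\ZZ$ and every finite $\SA$-module $M$.
\end{lemma}

\begin{proof}
Applying $\Sq^1$, $\Sq^2$ and $\Sq^4$ shows that $F_0$ is spanned by the $e_k$ with $k<0$ together with $e_1,e_2,e_3,e_5,e_9$. The action is $8$-periodic in $k$, so $F_1/F_0$ has basis
\[
e_0,\ e_4,\ e_6,\ e_7,\ e_{10},\ e_{11},\ e_{13},\ e_{17}.
\]
This quotient is generated by $e_0$, because $e_4=\Sq^4e_0$, $e_6=\Sq^2e_4$ and $e_7=\Sq^1e_6$. In it, $e_0$ is killed by $\Sq^1$ and $\Sq^2$. Counting dimensions gives $F_1/F_0\cong\SA(2)/\!/\SA(1)$.

Hence $\HH_{i+1}/\HH_i$ is a copy of $\Sigma^{8i}\SA/\!/\SA(1)$ generated by $e_{8i}$, and $\sigma_i^*$ maps it isomorphically to $\Sigma^{8i}H^*\bo$. So the map (\ref{e:iso1}) is triangular, with isomorphisms on the diagonal.

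Now fix $s$ and $t$. The module $F_r$ is zero above degree $8r+9$, and both $\SA(2)$ and $M$ are finite. For $r\ll0$, the bar resolution therefore shows that
\[
\Ext_\SA^{s',t}(\HH_r,M)=\Ext_{\SA(2)}^{s',t}(F_r,M)=0\qquad(s'\le s).
\]
For all such $r$ we may replace $\HH$ by $\HH/\HH_r$ in (\ref{e:iso2}). The result then follows from (\ref{e:iso1}), since the summands with $i\gg0$ contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:theta}]
By (\ref{e:iso1}) with $r=0$, there are $\SA$-module maps $t_i:\Sigma^{8i}H^*\bo\to H^*\tmf$ such that
\begin{equation}\label{e:iota}
\iota^*=\sum_{i\ge0}t_i\,\sigma_i^* .
\end{equation}
We first show that each $t_i$ is induced by a map $\phi_i:\tmf\to\Sigma^{8i}\bo$.

Let $X$ be a finite skeleton of $\tmf$, and write $E_q(Y)$ for the Adams spectral sequence of $[X,Y]_*$. Each $E_q^{s,t}(T_m)$ is finite. Inverse limits over $m$ are therefore exact, and $\lim_mE_q(T_m)$ is a spectral sequence with $E_2=\Ext_\SA(\HH,H^*X)$. The maps induced by $\sigma_i$ commute with the tower on $E_2$, hence on every page. So we have a map of spectral sequences
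\[
\bigoplus_{i\in\ZZ}E_q(\Sigma^{8i}\bo)\longrightarrow\lim_mE_q(T_m).
\]
By (\ref{e:iso2}) it is an isomorphism for $q=2$, and so for all $q\geq 2$.

Only finitely many of the restrictions $t_i|_X$ are nonzero, and by (\ref{e:iota}) their sum is sent to $\iota^*|_X$. This is a permanent cycle, since it comes from a map $X\to T_m$ for every $m$. Hence each $t_i|_X$ is a permanent cycle, and is induced by a map $X\to\Sigma^{8i}\bo$. Lemma~\ref{l:compact} supplies $\phi_i$.

It remains to express $\chi\Sq^{8i}$ in terms of the $\phi_i$. Let $\Sq=\sum_k\Sq^k$, whose inverse is $\chi\Sq$, and define $v_k\in H^k\BSpin$ by $(\chi\Sq^k)U=v_kU$. The second inclusion in (\ref{e:image}) says that, in $\SA/\!/\SA(1)$, the class $\chi\Sq^k$ is killed by $\Sq^1$ and is zero unless $4\mid k$. Since $\Sq^1U=\Sq^2U=0$, the same is true of $v_k$. By the Cartan formula, the classes
\[
g_b=\rho^*(v_{4b}^2U)\in H^{8b}\bo
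\]
are killed by $\Sq^1$ and $\Sq^2$. Proposition~\ref{p:bobo}(ii) gives maps $\gamma_b:\bo\to\Sigma^{8b}\bo$ with $\gamma_b^*1=g_b$.

Put $v=\sum v_k$. From $\Sq(vU)=U$ and $\Sq\,U=wU$ we get $\Sq\,v=\bar w$, and so $\Sq(v^2U)=\bar wU$. Thus $\Sq\sum_b g_b=\sum_k u_k$. Evaluating (\ref{e:iota}) on each $e_k$ and summing over $k$, we find
\[
1=\sum_{a\ge0}\phi_a^*\Big(\sum_k u_k\Big)=\Sq\sum_{a,b\ge0}\phi_a^*g_b
\qquad\text{in }\prod_kH^k\tmf .
\]
Apply $\chi\Sq$ and take the part of degree $8i$. This gives $\chi\Sq^{8i}=\sum_{a+b=i}\phi_a^*g_b$ in $H^{8i}\tmf$. So we may take
\[
\theta_i=\sum_{a+b=i}(\Sigma^{8a}\gamma_b)\circ\phi_a .\qedhere
\]
\end{proof}

\begin{remark}\label{r:square}
We make no claim that the splitting respects the pairings of the $B_j$, and in fact it cannot. Let $f:\bo\sm\Sigma^{12}B_1\to\bo\sm\tmf$ be a module map with $\bar f$ injective. The group $KU_0B_j$ is free of rank one over the $2$-adic integers, and the bottom cell is $2^{n_j}$ times a generator (compare \cite[\S3]{BOSS}). Since $n_1=1$ and $n_2=3$, the pairing $B_1\sm B_1\to B_2$ is zero on $KU_0/2$.

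Let $y\in KU_0(\tmf)/2$ be the image of the generator under $f$. If the square of $f$ extended over the pairing, we would have $y^2=0$. But $y$ is detected by $\zeta_3^2$, which is nonzero in the $Q_1$-homology of $\bo$. That homology lies in even degrees, so $y$ has nonzero image in $KU_0(\bo)/2$. This is a ring of $\FF_2$-valued functions \cite[\S3]{BOSS}, and hence $y^2\ne0$.

The inductive step of \cite[\S3]{Bai} extends such a square, so it needs a correction term. The proof above does not involve this step.
\end{remark}

\end{document}
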